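\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\p{\partial}
\def\e{{\bf e}}
\def\cc{{\bf c}}
\def\uu{{\bf u}}
\def\eps{\epsilon}

\begin{document}

\title{Integration of the pole dynamics for elliptic solutions of the semi-discrete BKP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We integrate the $N$-body system that governs the poles of elliptic solutions of the semi-discrete BKP equation. We find $N$ independent integrals of motion, solve the initial value problem for all regular data by an everywhere convergent Pfaffian series, and show that the generic motion is linear on an $N$-dimensional Prym variety. The integrals and the linearization extend to discrete time.
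\end{abstract}

\section{Introduction}

Poles of elliptic solutions to soliton equations move as interacting particles, and in the classical examples their motion can be found explicitly. The Kadomtsev-Petviashvili (KP) equation leads to the elliptic Calogero-Moser system, which Krichever solved in theta-functions of a spectral curve \cite{K80}. The Toda lattice leads to the Ruijsenaars-Schneider system \cite{RS86}
\beq\label{rs}
\ddot x_i+\sum_{j\neq i}\dot x_i\dot x_j\, g(x_i-x_j)=0,\qquad
g(x)=\zeta(x+\eta)+\zeta(x-\eta)-2\zeta(x),
\eeq
which was solved in the same way in \cite{KZ95}. Here and below $\sigma,\zeta,\wp$ are the Weierstrass functions.

Rudneva and Zabrodin \cite{RZ20} found the counterpart of (\ref{rs}) for the semi-discrete KP equation of type B (BKP). Put $f(x)=\zeta(x+\eta)-\zeta(x-\eta)$, and let the subscript $ij$ denote the value of a function at $x_{ij}=x_i-x_j$. Their system is
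\beq\label{eom}
\begin{gathered}
2\mu\ddot x_i+\sum_{j\neq i}f_{ij}(\dot x_i\ddot x_j-\ddot x_i\dot x_j)=\dot x_ib_i,\qquad i=1,\dots,N,\\
b_i=\sum_{j\neq i}\Bigl[\dot x_j^2f'_{ij}+\dot x_jg_{ij}\Bigl(\sum_{k=1}^Nf_{ik}\dot x_k-2\mu\Bigr)\Bigr].
\end{gathered}
\eeq
(This is the condition $P=0$ of \cite{RZ20}, with $\mu$ in place of $\tilde\mu$. The expanded form printed there lacks one term, which was restored in \cite{Z23}.) They represented it by a Manakov triple and left two questions open: can the accelerations be found explicitly, at least in the rational limit, and what are the integrals of motion?

Later work dealt mostly with a different system, the deformed Ruijsenaars-Schneider model \cite{KZ23}, which comes from the Toda lattice of type B \cite{KZ22}. Its integrals were found in \cite{Z22}, and its spectral curve and Baker-Akhiezer function were studied in \cite{PZ23}. Zabrodin \cite{Z23} obtained a discrete time system that has both this model and (\ref{eom}) as continuum limits. Solutions of BKP-type equations in Prym theta-functions are also known \cite{DJKM82,KZ22}. To our knowledge, however, the two questions have remained open, and neither (\ref{eom}) nor its discretization has been solved for prescribed initial data.

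In this paper we answer both questions and integrate the system. Sections 3 and 4 give the accelerations and $N$ independent integrals. In Section 5 we solve the initial value problem for all data at which (\ref{eom}) determines the accelerations. This shows that the system has the Painlev\'e property and that each such solution comes from a solution of the semi-discrete BKP equation, which is the converse of the result of \cite{RZ20}. In Section 6 we identify the generic level set of the integrals with an open part of a Prym variety, on which the flow is linear. Section 7 treats the discrete time system, and Section 8 gives finite formulas in the trigonometric and rational cases. Our main tools are a first order form of (\ref{eom}) and the Moutard transformation of the linear problem.

\section{The semi-discrete BKP equation}

We write the semi-discrete BKP equation as
\beq\label{bkp}
D_t\,\tau^{m+1}(x+\eta)\cdot\tau^m(x)=D_t\,\tau^{m+1}(x)\cdot\tau^m(x+\eta),
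\qquad D_t\,u\cdot v=\dot uv-u\dot v .
\eeq
The version in \cite{RZ20}, with $x=l\eta$ and parameters $a,b$, takes this form when its tau-function is multiplied by $e^{(al+bm)t}\bigl(\frac{b-a}{b+a}\bigr)^{lm}$. Equation (\ref{bkp}) says that $\psi=\tau^{m+1}/\tau^m$ solves the linear problem
\beq\label{lin}
\p_t\bigl(\psi(x)-\psi(x\pm\eta)\bigr)=\bigl(F(x)-F(x\pm\eta)\bigr)\bigl(\psi(x)+\psi(x\pm\eta)\bigr),
\quad F=-\p_t\log\tau,
\eeq
with $\tau=\tau^m$. The two signs differ by a shift of $x$. For elliptic solutions
\beq\label{tau}
\tau=C(t)\,e^{\mu xt/\eta}\prod_{j=1}^N\sigma(x-x_j(t)).
\eeq
Let $\Lambda$ be the lattice generated by the periods $2\omega_1,2\omega_2$. We assume that $\eta\notin\Lambda$ and that the positions are {\it admissible}: $x_{ij}\not\equiv0,\pm\eta \pmod\Lambda$ for $i\neq j$.

For nonzero velocities we introduce the variables
$$
p_i=\frac{1}{\dot x_i}\Bigl(\sum_kf_{ik}\dot x_k-2\mu\Bigr)=\frac{F(x_i+\eta)-F(x_i-\eta)}{\dot x_i}.
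$$
Let $f$ also denote the matrix $(f_{ij})$, and put $p=\diag(p_i)$, $\e=(1,\dots,1)^T$. Differentiating $p_i\dot x_i$, one sees that (\ref{eom}) is equivalent to the first order system
\beq\label{first}
(f-p)\,\dot{\bf x}=2\mu\,\e,\qquad
\dot p_i=\sum_{j\neq i}(p_ig_{ij}+f'_{ij})\,\dot x_j .
\eeq

We shall need a local criterion of the kind used in \cite{KZ23}. Suppose that (\ref{lin}) has a solution with a simple pole at $x_i(t)$ which is regular at $x_i(t)\pm\eta$. With $y=x-x_i$, write $\psi=c/y+\alpha+\beta y+\dots$ and $F=\dot x_i/y+F_0+F_1y+\dots$, and mark values at $x_i\pm\eta$ by the subscript $\pm$. The orders $y^{-1}$ and $y^0$ of (\ref{lin}) are
$$
\begin{gathered}
\dot c=\dot x_i(\alpha+\psi_\pm)+c(F_0-F_\pm),\\
\dot\alpha-2\beta\dot x_i-cF_1=\frac{d\psi_\pm}{dt}+(F_0-F_\pm)(\alpha+\psi_\pm)-cF'_\pm .
\end{gathered}
$$
The difference of the first pair of equations is
\beq\label{star}
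\psi(x_i+\eta)-\psi(x_i-\eta)=p_i\res_{x_i}\psi .
\eeq
In the second pair we eliminate $\alpha+\psi_\pm$ by means of the first pair, subtract, and use (\ref{star}). The terms with $\dot c$ cancel, and we get $\dot p_i=p_i(F_++F_--2F_0)+F'_+-F'_-$. This is the equation for $\dot p_i$ in (\ref{first}). Thus {\it if such a solution exists for each $i$, the $x_i(t)$ satisfy} (\ref{eom}).

\section{The accelerations}

In terms of $y_i=\ddot x_i/\dot x_i$, equations (\ref{eom}) read
$$
2\mu y_i-\sum_{j\neq i}f_{ij}\dot x_j(y_i-y_j)=b_i .
$$
The matrix of this system is $2\mu$ plus the Laplacian of a weighted directed graph. Consider spanning forests $\Phi$ on $\{1,\dots,N\}$ in which every tree has a root and all edges point towards the roots. Let $r(i)$ be the root of the tree containing $i$, and put
$$
{\rm wt}(\Phi)=(2\mu)^{\#\,{\rm trees}}\prod_{(i\to j)\in\Phi}(-f_{ij}\dot x_j).
$$
By the matrix-forest theorem \cite{CA02}, the determinant $\Delta$ of the system is the sum of all weights, and $2\mu$ times the $(i,k)$ entry of the adjugate matrix is the sum over forests with $r(i)=k$. Hence
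\beq\label{acc}
\ddot x_i=\frac{\dot x_i}{2\mu\Delta}\sum_\Phi{\rm wt}(\Phi)\,b_{r(i)},\qquad
\Delta=\sum_\Phi{\rm wt}(\Phi)=\det(f-p)\prod_j\dot x_j .
\eeq
For $N=2$, the identity $f'(x)=(f(0)-f(x))g(x)$ reduces this to
\beq\label{two}
\ddot x_1=-\ddot x_2=-\dot x_1\dot x_2\,g_{12}\,
\frac{2\mu-f(0)(\dot x_1+\dot x_2)}{2\mu-f_{12}(\dot x_1+\dot x_2)} .
\eeq

The denominator in (\ref{acc}) neither factorizes nor cancels. To see this, let $2\eta\notin\Lambda$, $N\geq2$, and take generic positions. Then $g_{ij}\neq0$, and the $f_{ij}$ with $i<j$ differ from each other, from $0$ and from $f(0)$. The polynomial $d_N=\Delta/2\mu$ is a form of degree $N-1$ in $\mu,\dot x_1,\dots,\dot x_N$, monic in $2\mu$. At $\dot x_k=0$ it equals $d_{N-1}\cdot(2\mu-\sum_{j\neq k}f_{kj}\dot x_j)$, where $d_{N-1}$ refers to the other particles. If $d_{N-1}$ is irreducible and $d_N$ is not, then $d_N$ has a linear factor $2\mu-\sum_j\beta_j\dot x_j$. For $N\geq4$ this forces $\beta_j=f_{kj}$ for all $k\neq j$. For $N=3$ each pair $(\beta_i,\beta_j)$ must equal $(f_{ij},f_{ij})$ or $(f_{ik},f_{jk})$, where $k$ is the third index. In both cases two of the $f_{ij}$ would coincide. So $d_N$ is irreducible by induction. If it cancelled, $\ddot x_1$ would be a polynomial in the velocities, whereas at $\dot x_3=\dots=\dot x_N=0$ it equals (\ref{two}).

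We call initial data {\it regular} if the positions are admissible, $\Delta\neq0$ (so $\mu\neq0$) and all $\dot x_i\neq0$. The last condition loses nothing: by (\ref{acc}), a particle with zero velocity stays at rest, and it drops out of the other equations.

\section{Integrals of motion}

Let
$$
\phi(x,\lambda)=\frac{\sigma(x+\lambda)}{\sigma(x)\sigma(\lambda)},\qquad
U(x)=\frac{\sigma(x+\eta)\sigma(x-\eta)}{\sigma^2(x)},
$$
so that $U'/U=g$. Define the matrices $A^\pm_{ij}=\phi(x_{ij}\pm\eta,\lambda)$, $A^0_{ij}=\phi(x_{ij},\lambda)$ for $i\neq j$, $A^0_{ii}=\zeta(\lambda)$, and the diagonal matrices
$$
X_{ii}=x_i,\qquad D^\pm_{ii}=\sum_j\dot x_j\zeta(x_{ij}\pm\eta),\qquad
D^0_{ii}=\sum_{j\neq i}\dot x_j\zeta(x_{ij}),\qquad S_{ii}=\sum_{j\neq i}\dot x_jf'_{ij}.
$$
The first equation in (\ref{first}) is $p\dot X=D^+-D^--2\mu$. We put
\beq\label{K}
K(w,\lambda)=p+w^{-1}A^--wA^+,\qquad\mbox{so that}\quad K(w^{-1},-\lambda)=K(w,\lambda)^T .
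\eeq
Up to a gauge transformation and a scalar factor, $\dot XK$ is the matrix $L-2\tilde\mu(z^2-\mu^2)I$ of \cite{RZ20}. We also put
$$
M^\pm=\dot X(A^0+w^{\pm1}A^\pm)+D^0-D^\pm\pm\mu,\qquad
\tilde M=-(A^0+wA^+)\dot X+D^0-D^--\mu,
$$
and note that $M^--M^+=\dot XK$. The standard identities
$$
\phi(x)\phi(y)=\phi(x+y)\bigl(\zeta(x)+\zeta(y)+\zeta(\lambda)-\zeta(x+y+\lambda)\bigr),
\qquad \phi(x)\phi(-x)=\wp(\lambda)-\wp(x),
$$
applied entry by entry as in \cite{RZ20}, give
$$
\begin{gathered}
\dot A^\pm+A^\pm\dot XA^0-A^0\dot XA^\pm=(D^\pm-D^0)A^\pm+A^\pm(D^\mp-D^0),\\
A^+\dot XA^--A^-\dot XA^+=[D^+-D^-,A^0]+S .
\end{gathered}
$$
Collecting powers of $w$, we obtain the Manakov triple in the form
\beq\label{man}
\dot K+KM^++\tilde MK=\dot p-p(D^++D^--2D^0)-S=0,
\eeq
where the last equality is the second equation in (\ref{first}).

The determinant of $K$ is not conserved, because $M^++\tilde M$ has a nonzero trace. This trace is, however, a total derivative:
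$$
\tr(M^++\tilde M)=\sum_{i<j}g_{ij}(\dot x_i-\dot x_j)=\frac{d}{dt}\log\prod_{i<j}U_{ij}.
$$
Therefore the function
\beq\label{R}
R(w,\lambda)=(-\sigma(\eta))^N\sigma(\lambda)\det K(w,\lambda)\prod_{i<j}U_{ij}
\eeq
does not depend on time. To expand it, we split the $i$th row of $K$ into its terms with $w^{s_i}$, $s_i=0,\pm1$, and apply the Frobenius formula \cite{Fr}
$$
\det\phi(u_i-v_j,\lambda)=\frac{\sigma\bigl(\lambda+\sum_i(u_i-v_i)\bigr)}{\sigma(\lambda)}\,
\frac{\prod_{i<j}\sigma(u_i-u_j)\sigma(v_j-v_i)}{\prod_{i,j}\sigma(u_i-v_j)}
$$
to the principal minor with $s_i\neq0$, taking $u_i=x_i+s_i\eta$ and $v_i=x_i$. The result is
\beq\label{curve}
R(w,\lambda)=\sum_{n=-N}^NI_n\,w^n\sigma(\lambda+n\eta),
\eeq
\beq\label{In}
I_n=\prod_{i<j}U_{ij}\sum_{\substack{s_i=0,\pm1\\ s_1+\dots+s_N=n}}\ \prod_{i:\,s_i=0}\bigl(-\sigma(\eta)p_i\bigr)
\prod_{i<j}\frac{\sigma(x_{ij})\,\sigma(x_{ij}+(s_i-s_j)\eta)}{\sigma(x_{ij}+s_i\eta)\,\sigma(x_{ij}-s_j\eta)} .
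\eeq
Here $I_N=1$, and $I_{-n}=I_n$ by (\ref{K}).

For fixed positions, $I_{N-k}$ with $1\leq k\leq N$ has degree $k$ in the $p_i$ and degree at most one in each of them. The coefficient of $p_1\cdots p_k$ is nonzero. This monomial dominates for $|p_1|\gg\dots\gg|p_N|\gg1$, so the matrix $\p\log I_{N-k}/\p\log p_j$ tends to a triangular matrix with unit diagonal. We have proved the following.

\begin{theorem}
The functions $I_0,\dots,I_{N-1}$ given by (\ref{In}) are integrals of motion of the system (\ref{eom}). They are independent as functions of $(x_i,p_i)$ and hence, for $\mu\neq0$, as functions of $(x_i,\dot x_i)$.
\end{theorem}

The function $\phi_0=\phi-1/\lambda$ is regular at $\lambda=0$, where it equals $\zeta(x)$. If $K_0$ denotes $K$ with $\phi$ replaced by $\phi_0$, then
\beq\label{K0}
K=K_0+\frac{w^{-1}-w}{\lambda}\,\e\e^T,\qquad K_0(1,0)=p-f .
\eeq
Computing $\p_\lambda R$ and $\p_wR$ at $(1,0)$ from (\ref{K0}), we find for regular data
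\beq\label{mom}
\sigma^N(\eta)\det(f-p)\prod_{i<j}U_{ij}=\sum_nI_n\sigma'(n\eta),\qquad
\Pi:=\sum_i\dot x_i=\mu\,\frac{\sum_nnI_n\sigma(n\eta)}{\sum_nI_n\sigma'(n\eta)} .
\eeq
So $f-p$ is invertible on the whole level set through a regular point, and $\Pi$ is conserved.

\section{Solution of the initial value problem}

In this section $x_j,p_j$ are fixed initial data. A {\it Bloch function} with parameters $(w,\lambda)$ is a meromorphic function with at most simple poles at $x_j+\Lambda$ and with multipliers $w^{2\omega_\alpha/\eta}e^{2\zeta(\omega_\alpha)\lambda}$ under $x\to x+2\omega_\alpha$. A branch of $\log w$ is understood. The multipliers do not change under
\beq\label{deck}
(w,\lambda)\to\bigl(we^{-2\zeta(\omega_\alpha)\eta},\ \lambda+2\omega_\alpha\bigr),
\eeq
so we may assume that $\lambda\notin\Lambda\setminus\{0\}$. We often use the fact that an entire function with multipliers $e^{2\zeta(\omega_\alpha)y}$, $y\notin\Lambda$, is zero. The Bloch functions are
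\beq\label{bloch}
\psi=w^{x/\eta}\Bigl(c_0+\sum_jc_j\phi_0(x-x_j,\lambda)\Bigr),\qquad \e^T\cc=\lambda c_0,
\eeq
where $\cc=(c_1,\dots,c_N)^T$. We call $\psi$ a {\it wave function} if it satisfies (\ref{star}) for all $i$, that is, if $K_0\cc=(w-w^{-1})c_0\e$. The determinant of the resulting linear system for $\cc,c_0$ is $\lambda\det K$.

\paragraph{The Moutard potential.}
Let $\psi_1,\psi_2$ be wave functions, and put $w=w_1w_2$, $\lambda=\lambda_1+\lambda_2$, reduced by (\ref{deck}). We claim that for $(w,\lambda)\neq(1,0)$ there is a unique Bloch function $\Omega=\Omega[\psi_1,\psi_2]$ with parameters $(w,\lambda)$ such that
\beq\label{Om}
\Omega(x+\eta)-\Omega(x)=\psi_1(x+\eta)\psi_2(x)-\psi_1(x)\psi_2(x+\eta).
\eeq
It is the potential of the discrete Moutard transformation, cf.\ \cite{NS97}. Define $d_j$ by
\beq\label{resOm}
w^{x_j/\eta}d_j=\psi_2(x_j+\eta)\res_{x_j}\psi_1-\psi_1(x_j+\eta)\res_{x_j}\psi_2 ,
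\eeq
and put $\Omega_0=w^{x/\eta}\sum_jd_j\phi_0(x-x_j,\lambda)$. The right hand side $G(x)$ of (\ref{Om}) has residue $-w^{x_j/\eta}d_j$ at $x_j$ and, by (\ref{star}), the opposite residue at $x_j-\eta$. Hence
$$
\varkappa=w^{-x/\eta}\bigl(G(x)-\Omega_0(x+\eta)+\Omega_0(x)\bigr)
$$
is entire. If $\lambda\neq0$, then $\varkappa-(w-1)\sum_jd_j/\lambda$ has multipliers $e^{2\zeta(\omega_\alpha)\lambda}$ and vanishes. If $\lambda=0$, then $\varkappa$ has the constant increments $-2\zeta(\omega_\alpha)(w-1)\sum_jd_j$, so it is linear, and the increments vanish by the Legendre relation. In both cases $\varkappa$ is a constant and $\lambda\varkappa=(w-1)\sum_jd_j$. Therefore
\beq\label{d0}
\Omega=\Omega_0+d_0w^{x/\eta},\qquad (w-1)d_0=\varkappa,\quad \lambda d_0=\sum_{j=1}^Nd_j,
\eeq
is the required function. The difference of two solutions is $\eta$-periodic, so by admissibility it has no poles. It is then $c_0w^{x/\eta}$ with $\lambda c_0=(w-1)c_0=0$, which proves uniqueness.

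\paragraph{Expansion at the point $(1,0)$.}
Now let the data be regular. Put $w=e^{\mu\eps}$ and $c_0=1$ in (\ref{bloch}). Then $\psi$ is a wave function if
\beq\label{branch}
\cc=(w-w^{-1})K_0^{-1}(w,\lambda)\,\e,\qquad \lambda=\e^T\cc .
\eeq
By (\ref{K0}) and the implicit function theorem, these equations determine a holomorphic function $\lambda(\eps)=\sum_k\lambda_k\eps^k$ with $\lambda(0)=0$. It is odd, because $K_0$ has the symmetry (\ref{K}). By (\ref{first}), $\cc=-\eps\dot{\bf x}+O(\eps^2)$, so
\beq\label{psi1}
\psi(x,\eps)=1+\eps\Bigl(\frac{\mu x}{\eta}-\sum_j\dot x_j\zeta(x-x_j)\Bigr)+O(\eps^2).
\eeq

Let $\Omega(x;\eps,\delta)=\Omega[\psi(\cdot,\eps),\psi(\cdot,\delta)]$. By uniqueness it is skew in $\eps,\delta$, and $\Omega(x;\eps,0)=\psi(x,\eps)$. By (\ref{d0}), $(\eps+\delta)\Omega$ is holomorphic near $\eps=\delta=0$, and its value at $\delta=-\eps$ does not depend on $x$. Its linear part is $\eps-\delta$. So its value at $\delta=-\eps$ is $2\eps\,n^2(\eps)$, where $n$ is even and $n(0)=1$. We divide $\psi$ by $n(\eps)$ and $\Omega$ by $n(\eps)n(\delta)$, which preserves (\ref{Om}) and (\ref{psi1}). Then
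\beq\label{amn}
\Omega(x;\eps,\delta)=\frac{\eps-\delta}{\eps+\delta}+\sum_{m,n\geq0}a_{mn}(x)\eps^m\delta^n,\qquad a_{mn}=-a_{nm}.
\eeq
All these series converge for $|\eps|,|\delta|\leq r$, with some $r>0$ independent of $x$. Each $a_{mn}$ is obtained from the initial data by finitely many differentiations and algebraic operations.

\paragraph{The Pfaffian series.}
We recall the Schur $P$-functions \cite[III.8]{Mac}. Let ${\bf s}=(s_1,s_3,\dots)$ and $\sum_mq_mz^m=\exp(2\sum_ks_kz^k/k)$. Define a skew matrix by
$$
P_{m0}=\tfrac12q_m,\qquad P_{mn}=\tfrac14q_mq_n+\tfrac12\sum_{k=1}^n(-1)^kq_{m+k}q_{n-k}\qquad(m>n>0).
$$
For $\nu=(\nu_1>\dots>\nu_{2k}\geq0)$ with $\ell(\nu)$ nonzero parts, $P_\nu=\Pf(P_{\nu_i\nu_j})$, and
\beq\label{spec}
P_\nu(t,0,0,\dots)=2^{-\ell(\nu)}\prod_i\frac{(2t)^{\nu_i}}{\nu_i!}\prod_{i<j}\frac{\nu_i-\nu_j}{\nu_i+\nu_j}.
\eeq
Consider the BKP tau-function with affine coordinates $a_{mn}(x)$ (see, e.g., \cite{WY22}),
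$$
T(x,{\bf s})=\sum_\nu\Pf\bigl(a_{\nu_i\nu_j}(x)\bigr)P_\nu({\bf s}),
$$
where the empty $\nu$ contributes $1$. Put $[\eps]=(\eps,\eps^3,\dots)$, and let ${\bf s}=[\eps_1]+\dots+[\eps_n]$ with $n$ even. With $E_{ab}=\frac{\eps_a-\eps_b}{\eps_a+\eps_b}$ and $B_{am}=\eps_a^m$, Nimmo's formula \cite{N90} says that the matrix $(P_{mn})$ equals $-B^TE^{-1}B$. Since $\Pf E=\prod_{a<b}E_{ab}$, the expansion of $\Pf(E+BaB^T)$ in minors of $a$ gives
\beq\label{miwa}
T(x,[\eps_1]+\dots+[\eps_n])=\Pf\bigl(\Omega(x;\eps_a,\eps_b)\bigr)\prod_{a<b}\frac{\eps_a+\eps_b}{\eps_a-\eps_b}.
\eeq

The series $T$ converges whenever $|s_k|\leq C\rho^k$ with $\rho<r$ and arbitrary $C$. Indeed, by the Cauchy estimates $|P_{mn}|\leq C_1(qr)^{m+n}$ with some $q<1$, and $|a_{mn}|\leq C_2r^{-m-n}$ on compact sets that avoid the poles. By Hadamard's inequality, a term with $2k$ parts is at most $(C_3k)^kq^{\nu_1+\dots+\nu_{2k}}$. The sum of all such terms is at most $(C_3k)^kq^{k(2k-1)}/\prod_{j\geq1}(1-q^j)$, which is summable in $k$. In particular, $T$ is entire in $s_1$.

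By (\ref{resOm}), the residue of $a_{mn}(x)$ at any pole has the form $u_mv_n-v_mu_n$. Hence every Pfaffian in $T$ has at most simple poles. By the maximum principle, the series for $T\prod_j\sigma(x-x_j)$ converges to an entire function of $x$.

Next we derive two identities for $T$. Formula (\ref{miwa}) and the Bloch property of $\Omega$ give
\beq\label{quasi}
T(x+2\omega_\alpha,{\bf s})=\exp\Bigl(\frac{2\omega_\alpha\mu s_1}{\eta}+2\zeta(\omega_\alpha)\sum_k\lambda_ks_k\Bigr)T(x,{\bf s}).
\eeq
For the second identity we use the Pfaffian technique familiar from the discrete BKP equation \cite{TH96}. A list of labels in parentheses denotes a Pfaffian, with entries $(\eps,\delta)=\Omega(x;\eps,\delta)$ and $(\eps,*)=\psi(x+\eta,\eps)$ for an extra label $*$. In particular $(\eps,0)=\psi(x,\eps)$ and $(0,*)=1$. The superscript $+$ denotes the shift $x\to x+\eta$. Then (\ref{Om}) reads $(\eps,\delta)^+=(\eps,\delta,0,*)$. Row and column operations give $(\bullet)^+=(\bullet,0,*)$ for a list $\bullet$ of even length, and $(\bullet,0)^+=(\bullet,*)$ for a list of odd length. Take $\bullet=\eps_1,\dots,\eps_n$ in the standard identity
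$$
(\bullet,\eps,\delta,0,*)(\bullet)=(\bullet,\eps,\delta)(\bullet,0,*)-(\bullet,\eps,0)(\bullet,\delta,*)+(\bullet,\eps,*)(\bullet,\delta,0).
$$
By (\ref{miwa}) it becomes
\beq\label{bil}
(\eps-\delta)\bigl(T^+_{\eps\delta}T-T_{\eps\delta}T^+\bigr)=(\eps+\delta)\bigl(T^+_\eps T_\delta-T_\eps T^+_\delta\bigr),
\eeq
where a subscript $\eps$ means the shift ${\bf s}\to{\bf s}+[\eps]$. So far (\ref{quasi}) and (\ref{bil}) are proved for ${\bf s}=\sum_a[\eps_a]$. Their homogeneous components, with $\deg s_k=k$ and $\deg\eps=\deg\delta=1$, are polynomial identities. Any finite set of power sums is algebraically independent for large $n$, so both identities hold for all ${\bf s}$ as above.

Put $s_1=t$. The first order in $\delta$ of (\ref{bil}) is
$$
D_t\,T^+_\eps\cdot T-D_t\,T_\eps\cdot T^+=\frac2\eps\,\bigl(T^+_\eps T-T_\eps T^+\bigr).
$$
This means that, for small $\eps\neq0$, the entire functions
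$$
\tau^m(x,t)=e^{-2mt/\eps}\,T\bigl(x,(t,0,0,\dots)+m[\eps]\bigr)\prod_j\sigma(x-x_j),\qquad m\in\mathbb Z,
$$
satisfy (\ref{bkp}). By (\ref{quasi}) this solution is elliptic, and $\tau=\tau^0$ has the form (\ref{tau}) for small $t$. Its zeros $x_j(t)$ start at the given positions. They have the given velocities, because $\p_t\log\tau|_{t=0}=a_{10}(x)$ is the coefficient of $\eps$ in (\ref{psi1}). Finally, $\tau^1/\tau^0$ solves (\ref{lin}) and has poles only at the zeros of $\tau$. At $t=0$ it equals $\psi(x,\eps)$, whose residues are nonzero. So the criterion of Section 2 applies, and with (\ref{spec}) we obtain our main result.

\begin{theorem}
For arbitrary regular initial data, the series
\beq\label{sol}
\tau(x,t)=\prod_{j=1}^N\sigma(x-x_j(0))\sum_{k\geq0}\ \sum_{\nu_1>\dots>\nu_{2k}\geq0}
\frac{\Pf\bigl(a_{\nu_i\nu_j}(x)\bigr)}{2^{\ell(\nu)}}\prod_i\frac{(2t)^{\nu_i}}{\nu_i!}\prod_{i<j}\frac{\nu_i-\nu_j}{\nu_i+\nu_j}
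\eeq
converges to an entire function of $x$ and $t$. Its zeros $x_j(t)$ solve (\ref{eom}) with these data, and it is the member $m=0$ of an elliptic solution of the semi-discrete BKP equation (\ref{bkp}).
\end{theorem}

In particular, $\sum_j\wp(x-x_j(t))=-\p_x^2\log\tau$ is meromorphic in $\mathbb C^2$. This is the Painlev\'e property of the system. The only singularities of the $x_j(t)$ in complex time are algebraic branch points at collisions $x_i\equiv x_j$.

\section{The spectral curve and its Prym variety}

In this section and the next we assume that $n\eta\notin\Lambda$ for $1\leq n\leq2N$. The spectral curve $\Gamma$ is the curve $R(w,\lambda)=0$ modulo (\ref{deck}), completed by the points $P_\infty=(\infty,-N\eta)$ and $P_0=(0,N\eta)$. It is smooth at these points, with local parameters $w^{-1}$ and $w$. It is a $2N$-sheeted covering of $\mathbb C/\Lambda$ and has the involution $\iota(w,\lambda)=(w^{-1},-\lambda)$. After a shift of $\lambda$, this is the family of curves found in \cite{Z22,PZ23} for the deformed Ruijsenaars-Schneider model. The genus and the fixed points of $\iota$ are computed in \cite{PZ23}; we include short derivations of what we need.

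The curve is always reduced and irreducible. Indeed, suppose that a component with $d$ sheets misses the smooth point $P_\infty$. The product of the values of $w$ on these sheets is then a nonzero entire function of $\lambda$ with multipliers $e^{-2\zeta(\omega_\alpha)d\eta}$, which is impossible.

We call the values of the integrals {\it generic} if $\Gamma$ is smooth and
$$
R(w,0)=\sum_{n=1}^NI_n\sigma(n\eta)(w^n-w^{-n})
$$
has $2N$ distinct roots. This open condition is not empty. The roots are distinct for $I_1=\dots=I_{N-1}=0$, and away from $\lambda=0$ the curve is a level curve of an algebraic function at the level $-I_0$, so it is smooth for almost all $I_0$. From now on the values are generic. The points over $\lambda=0$ are $Q_1=(1,0)$, $Q_2=(-1,0)$ and $2N-2$ further points $r_j$, and $\lambda$ is a local parameter at each of them. The differential
$$
\Theta=\frac{\sigma(\lambda)\,d\lambda}{w\,\p_wR}=-\frac{\sigma(\lambda)\,dw}{w\,\p_\lambda R}
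$$
has the divisor $(N-1)(P_\infty+P_0)+\sum_jr_j+Q_1+Q_2$, so $\Gamma$ has genus $2N$. The function $R/\sigma(\lambda)$ is $\iota$-invariant, so a fixed point with $\lambda\notin\Lambda$ would be a singular point of $\Gamma$. Hence $Q_1,Q_2$ are the only fixed points, and $\Gamma/\iota$ has genus $N$. For a double covering with two branch points, the kernel of $1+\iota^*$ on the Jacobian is a principally polarized abelian variety, the Prym variety \cite{Mum}. Here it has dimension $N$. We work with its translate
$$
{\rm Pr}=\{{\cal F}:\ {\cal F}\otimes\iota^*{\cal F}\cong{\cal K}(-Q_1-Q_2)\},
$$
where ${\cal K}$ is the canonical bundle.

\paragraph{The spectral map.}
Let ${\cal P}_x$ be the line bundle on $\Gamma$ whose sections are multiplied by $e^{2\zeta(\omega_\alpha)x}$ under (\ref{deck}). It has degree zero, $\phi(x,\lambda)$ is a meromorphic section of it, and $\iota^*{\cal P}_x={\cal P}_{-x}$. The null vectors of $K$ form a line subbundle ${\cal N}\subset\bigoplus_j{\cal P}_{x_j}$. We put ${\cal F}={\cal N}^{-1}$, so that the components $c_j$ of the null vector are sections of ${\cal F}\otimes{\cal P}_{x_j}$.

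Let $\cc$ and $\cc'$ be local generators of ${\cal N}$ and $\iota^*{\cal N}$. By (\ref{K}), on $\Gamma$ we have
\beq\label{adj}
\adj K=\varrho\,\cc\,\cc'^{\,T},\qquad \p_w\det K=\varrho\,\cc'^{\,T}(\p_wK)\,\cc
\eeq
with a scalar $\varrho$. Where $K$ is holomorphic in $(w,\lambda)$, smoothness of $\Gamma$ gives $\varrho\neq0$. The same argument for $w^{\mp1}K$ shows that $\varrho$ has poles of order exactly $N-1$ at $P_\infty$ and $P_0$. Over $\lambda=0$ the function $\p_w\det K$ has simple poles, and by (\ref{K0}) $\varrho$ has at most simple poles. At $r_j$ the equation $K\cc=0$ gives $\e^T\cc=O(\lambda)$. So $\cc'^{\,T}(\p_wK)\cc$ is regular there, and $\varrho$ does have a pole. At $Q_1,Q_2$ the restriction of $K$ to $\Gamma$ is regular, so (\ref{adj}) forces $\varrho\neq0$ and $\e^T\cc\neq0$. Consequently $\Theta\adj K$ is a section of ${\cal K}\otimes{\cal N}\otimes\iota^*{\cal N}$ with the divisor $Q_1+Q_2$, which means that ${\cal F}\in{\rm Pr}$. Also, no $c_j$ vanishes identically, since the diagonal entries of $\adj A^+$ at $\lambda=-N\eta$ are nonzero by the Frobenius formula.

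For $x\not\equiv x_1,\dots,x_N$, the sum $\Psi(x)=\sum_jc_j\phi(x-x_j,\lambda)$ is a meromorphic section of ${\cal F}\otimes{\cal P}_x$. It has simple poles at $Q_1,Q_2$, with residues $\e^T\cc\neq0$, and no other poles. We claim that
\beq\label{h0}
H^0\bigl({\cal F}(Q_1+Q_2)\otimes{\cal P}_x\bigr)=\mathbb C\,\Psi(x).
\eeq
The map $\iota^*$ identifies this space with $H^0({\cal K}\otimes{\cal N}\otimes{\cal P}_{-x})$. An element of the latter is a column $\boldsymbol\alpha$ of holomorphic differentials with values in ${\cal P}_{x_j-x}$ such that $K\boldsymbol\alpha=0$. Let ${\bf a}_n(\lambda)d\lambda$ be the sum of $w^n\boldsymbol\alpha$ over the sheets. Then
$$
A^+{\bf a}_{n+1}=p\,{\bf a}_n+A^-{\bf a}_{n-1}.
$$
The components of ${\bf a}_0$ are entire with nontrivial multipliers, so ${\bf a}_0=0$. The vector ${\bf b}=A^+{\bf a}_1=A^-{\bf a}_{-1}$ has the same multipliers. The first expression allows poles at $\lambda=0,-N\eta$, and the second at $\lambda=0,N\eta$. So ${\bf b}$ has at most a simple pole at $0$, and its residue is a multiple of $\e$. If this residue vanishes, then ${\bf b}=0$, hence ${\bf a}_n=0$ for all $n\geq0$, hence $\boldsymbol\alpha=0$. The space is therefore at most one-dimensional, and (\ref{h0}) follows. Since $\Psi(x)$ has a pole at $Q_2$, while $c_j$ is a nonzero section for $x=x_j$, we get
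\beq\label{zeros}
H^0\bigl({\cal F}(Q_1)\otimes{\cal P}_x\bigr)\neq0\quad\Longleftrightarrow\quad x\equiv x_j\ \mbox{ for some }j .
\eeq

Let ${\cal M}$ be the level set of the integrals in the space of unordered admissible collections $(x_j\bmod\Lambda,\,p_j)$. By (\ref{zeros}), ${\cal F}$ determines the positions. By (\ref{h0}), it determines $\Psi(x)$ up to a factor, and comparison of the residues at $Q_1$ shows that this factor does not depend on $x$. So ${\cal F}$ determines $\cc$ up to a constant, and then $K\cc=0$ determines $p$. Thus the algebraic map ${\cal M}\to{\rm Pr}$ is injective. Every component of ${\cal M}$ has dimension at least $N$, and ${\rm Pr}$ is smooth and irreducible of dimension $N$. By Zariski's main theorem the map is an open embedding.

\paragraph{The time evolution.}
We use the standard linearization argument for eigenvector bundles \cite{Gr85}. Let $\cc$ be a local generator of ${\cal N}_t$, holomorphic in $t$. By (\ref{man}), $M^+\cc-\dot\cc$ is a null vector of $K$, so it equals $h\cc$ with a scalar $h$. The function $h$ is regular at $P_0$. It is regular at $P_\infty$ because $M^+\cc=M^-\cc$. Over $\lambda=0$ we have
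$$
M^+=\frac{1+w}{\lambda}\,\dot{\bf x}\,\e^T+O(1).
$$
So $h$ is regular at $Q_2$ and at the $r_j$, and multiplication by $\e^T$ gives $h=2\Pi/\lambda+O(1)$ at $Q_1$. The equation $\dot\cc=M^+\cc$ is compatible with (\ref{deck}), thanks to the diagonal entries $\zeta(\lambda)$ of $A^0$. Its solutions therefore define an isomorphism ${\cal N}_0\to{\cal N}_t$ outside $Q_1$, which near $Q_1$ is $e^{2\Pi t/\lambda}$ times a holomorphic isomorphism.

Let $\boldsymbol\omega$ be the vector of normalized holomorphic differentials on $\Gamma$, and put
$$
{\bf U}\,d\lambda=\sum_{\rm sheets}\boldsymbol\omega,\qquad {\bf V}=2\Pi\,\frac{\boldsymbol\omega}{d\lambda}(Q_1).
$$
By (\ref{mom}), both vectors depend only on the integrals. The divisor of $\phi(x,\lambda)$ shows that ${\cal P}_x$ has Abel image $-{\bf U}x$. By the residue theorem, ${\cal F}_t\otimes{\cal F}_0^{-1}$ has Abel image ${\bf V}t$. The bundle in (\ref{zeros}) has degree $2N-1$, one less than the genus, so Riemann's vanishing theorem turns (\ref{zeros}) into an equation for the theta-function $\theta$ of $\Gamma$.

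\begin{theorem}
For regular initial data with generic values of the integrals, the map $(x_j,p_j)\mapsto{\cal F}$ identifies the level set with a Zariski open subset of the $N$-dimensional Prym variety. The motion on it is linear, and the positions $x_j(t)$ are exactly the roots of
\beq\label{theta}
\theta({\bf Z}-{\bf U}x+{\bf V}t)=0,
\eeq
where ${\bf Z}$ is the Abel image of ${\cal F}_0(Q_1)$ shifted by the vector of Riemann constants.
\end{theorem}

On this translate of the Prym variety, $\theta$ is known to be the square of the Prym theta-function up to a nonvanishing factor \cite[Ch.~V]{Fay}. So (\ref{theta}) can also be written with a theta-function of $N$ variables.

\section{The discrete time dynamics}

Put $\tau^m(x)=w_0^{mx/\eta}\prod_j\sigma(x-x_j^m)$, where $w_0$ is a parameter. The system of \cite{Z23}, which governs the poles of elliptic solutions of the fully discrete BKP equation, requires that at $x=x_i^m$
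\beq\label{disc}
\begin{split}
&\tau^{m+1}(x)\tau^m(x-\eta)\tau^{m-1}(x+\eta)+\tau^{m+1}(x-\eta)\tau^m(x+\eta)\tau^{m-1}(x)\\
&\quad=\tau^{m+1}(x+\eta)\tau^m(x-\eta)\tau^{m-1}(x)+\tau^{m+1}(x)\tau^m(x+\eta)\tau^{m-1}(x-\eta).
\end{split}
\eeq
We assume that all configurations are admissible and that $x_i^{m+1}-x_j^m\not\equiv0,\pm\eta$. Divide (\ref{disc}) by $\tau^{m+1}(x)\tau^{m-1}(x)\tau^m(x+\eta)\tau^m(x-\eta)$. It then says that the two functions $\tau^{m\pm1}/\tau^m$ satisfy (\ref{star}) with the same numbers $p_i^m$. These numbers and the $x_i^m$ define a curve $\Gamma^m$. The ratio $\chi=\tau^{m+1}/\tau^m$ is a wave function, and it corresponds to the point
$$
S_m=\Bigl(w_0,\ \sum_j(x_j^m-x_j^{m+1})\Bigr)\in\Gamma^m .
$$

Let $\psi$ be a wave function at a point $P\neq\iota S_m$ of $\Gamma^m$. Its Moutard transform $\tilde\psi=\Omega[\psi,\chi]/\chi$ has the same multipliers, and its poles are at the zeros $x_i^{m+1}$ of $\chi$. At such a zero $y$, equation (\ref{Om}) gives
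$$
\tilde\psi(y\pm\eta)=\frac{\Omega(y)}{\chi(y\pm\eta)}-\psi(y),\qquad \res_y\tilde\psi=\Omega(y)\res_y\frac1\chi .
$$
Since $1/\chi$ satisfies (\ref{star}) with $p_i^{m+1}$, so does $\tilde\psi$. Moreover, $\tilde\psi=0$ only if $\psi/\chi$ is $\eta$-periodic. In that case $\psi/\chi$ has no poles, and $P=S_m$. Hence $\Gamma^m\subset\Gamma^{m+1}$. Both curves are reduced and have $I_N=1$, so their integrals coincide.

Now let the integrals be generic. The wave function at each point is then unique up to a factor. At $Q_1,Q_2$ it is $w^{x/\eta}$, which has no poles, so $S_m\neq\iota S_m$. Holomorphic families of wave functions are the local sections of ${\cal N}(-Q_1-Q_2)$. Thus $\psi\mapsto\tilde\psi$ is a meromorphic section of the degree zero bundle ${\cal N}_{m+1}\otimes{\cal N}_m^{-1}$. It is regular at $P_\infty$ and $P_0$: the coefficients (\ref{resOm}) are linear in $\cc$ and $wA^+\cc=p\cc+w^{-1}A^-\cc$, so they are bounded, and so is $d_0$. By (\ref{d0}), its only possible pole is a simple one at $\iota S_m$. It vanishes at $S_m$, so its divisor is $S_m-\iota S_m$.

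\begin{theorem}
The functions $I_0,\dots,I_{N-1}$ of $(x_i^m,p_i^m)$ are conserved by the discrete time system (\ref{disc}). For generic values, each step is the translation ${\cal F}_{m+1}={\cal F}_m(\iota S_m-S_m)$ of the Prym variety. The $x_j^m$ are the roots of (\ref{theta}) with ${\bf V}t$ replaced by $\sum_{k=0}^{m-1}\int_{S_k}^{\iota S_k}\boldsymbol\omega$.
\end{theorem}

The step is multivalued, and its branches are labelled by roots $\lambda$ of the fixed equation $R(w_0,\lambda)=0$. For $w_0^2\neq1$ the integrals are also independent as functions of $(x_i^m,x_i^{m+1})$, since $1/p_i^m=(x_i^m-x_i^{m+1})/(w_0-w_0^{-1})+\dots$ for small steps.

\section{Trigonometric and rational solutions}

Sections 2--4 remain valid for $\sigma(x)=\gamma^{-1}\sinh\gamma x$, including the rational case $\gamma=0$, with $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$. Here a single Pfaffian of size $2N$ solves the problem. Put $y(x)=e^{\gamma x}\sigma(x)$, so that $1/y=\zeta-\gamma$. For regular initial data define $Y(x)=\diag y(x-x_j)$ and the invertible Cauchy matrices $C^\pm_{ij}=1/y(x_{ij}\pm\eta)$. Note that $C^+-C^-=f$. Let
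$$
W=\begin{pmatrix}1&0\\ p&1\end{pmatrix}\begin{pmatrix}0&-(C^-)^{-1}\\ -C^+&0\end{pmatrix},\qquad
\Sigma_0(x)=\begin{pmatrix}0&Y(x)\\ -Y(x)&0\end{pmatrix},\qquad \uu=\begin{pmatrix}0\\ \e\end{pmatrix}.
$$
With the notation $a\wedge b=ab^T-ba^T$, we have
\beq\label{rank2}
W\Sigma_0(x+\eta)W^T-\Sigma_0(x)=W\uu\wedge\uu .
\eeq
Indeed, the first factor of $W$ preserves $\Sigma_0$ and $\uu$. For the second factor, (\ref{rank2}) reduces to
$$
\frac{y(x+\eta-x_i)}{y(x_{ji}+\eta)}+\frac{y(x-x_j)}{y(x_{ij}-\eta)}=1 .
$$
The left hand side is affine in $y(x)$ and equals $1$ at $x=x_j$ and at $x=x_i-\eta$, which proves the identity.

The equation $(1-W)({\bf a},{\bf b})^T=(0,{\bf v})^T$ means that ${\bf b}=-C^-{\bf a}$ and $(f-p){\bf a}={\bf v}$. So $Z=\mu(1+W)(1-W)^{-1}$ exists, and the upper half of $Z\uu$ is $\dot{\bf x}$. We put
$$
\Sigma_t(x)=\Sigma_0(x)+\int_0^te^{sZ}\uu\wedge Ze^{sZ}\uu\,ds,\qquad
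\chi=W^{x/\eta}e^{tZ}\uu,\qquad \Sigma=W^{x/\eta}\Sigma_t(x)(W^{x/\eta})^T,
$$
where $\log W$ is a polynomial in $W$. Then, with $+$ on $\chi$ and $\Sigma$ denoting the shift of $x$ by $\eta$,
$$
\xi:=\dot\chi-\mu\chi=\dot\chi^++\mu\chi^+,\qquad \dot\Sigma=\chi\wedge\dot\chi,\qquad \Sigma^+-\Sigma=\chi^+\wedge\chi .
$$
The third relation holds at $t=0$ by (\ref{rank2}), and its time derivative follows from the first two. For $\varphi=\Sigma^{-1}\chi$ and $\ell=\p_t\log\Pf\Sigma=\dot\chi^T\varphi$, these relations give
$$
\Sigma^{-1}\dot\chi=\dot\varphi+\ell\varphi,\qquad (\Sigma^+)^{-1}-\Sigma^{-1}=\varphi^+\wedge\varphi .
$$
Applying the last equality to $\xi$, we get
$$
\dot\varphi-\dot\varphi^+=(\mu+\ell^+-\ell)(\varphi+\varphi^+).
$$
This is (\ref{lin}) for $\tau=e^{\mu xt/\eta}e^{-N\gamma x}\Pf\Sigma_t(x)$. Since $\Pf\Sigma_t$ is a polynomial of degree $N$ in $y(x)$, this $\tau$ has the form (\ref{tau}) for small $t$. The $(j,N+j)$ entry of $\Sigma_t$ is $y(x-x_j)-t\dot x_j+O(t^2)$, so the zeros have the given initial data. At $t=0$ the vector $\varphi$ has a simple pole at each $x_j$, and the criterion of Section 2 applies.

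In the rational case $\Sigma_0=(x-X\oplus X)J$ with $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The coefficient of $x$ in (\ref{rank2}) gives $WJW^T=J$, hence $ZJ+JZ^T=0$. Put $H=2\mu\eta\,(2-W-W^{-1})^{-1}$. Then
$$
Z\Sigma_0+\Sigma_0Z^T-\uu\wedge Z\uu=HJ .
$$
Indeed, multiply by $1-W$ on the left and by $1-W^T$ on the right. By (\ref{rank2}), both sides become $2\mu\eta J$. It follows that $\Sigma_t=e^{tZ}(\Sigma_0-tHJ)e^{tZ^T}$, because the two sides agree at $t=0$ and have the same derivative.

\begin{theorem}
In the trigonometric and rational cases, the solution of (\ref{eom}) with regular initial data consists of the roots of $\Pf\Sigma_t(x)=0$. In the rational case the positions are the double eigenvalues of a matrix that is linear in time:
\beq\label{rat}
\prod_{j=1}^N(x-x_j(t))^2=\det\bigl(x-X(0)\oplus X(0)-tH\bigr).
\eeq
\end{theorem}

Formula (\ref{rat}) is an analogue of the projection formula for the rational Calogero-Moser system \cite{OP81}.

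\section{Concluding remarks}

Formulas (\ref{acc}) and (\ref{In}) answer the two questions of \cite{RZ20}. The series (\ref{sol}), the theta-functional equation (\ref{theta}) and the determinant (\ref{rat}) integrate the system. The description by a Prym variety is proved for generic values of the integrals. The series (\ref{sol}) needs no such assumption and also covers singular spectral curves.

Integrability is meant here in the sense of $N$ independent integrals and a linear flow on $N$-dimensional abelian varieties. We have not used or constructed a Hamiltonian structure. At $\mu=0$ the functions (\ref{In}) are still conserved, but $\Delta$ vanishes identically and the equations do not determine the accelerations.

\begin{thebibliography}{99}

\bibitem{K80} I.M. Krichever, {\it Elliptic solutions of the Kadomtsev-Petviashvili equation and integrable systems of particles}, Funct. Anal. Appl. {\bf 14} (1980) 282--290.

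\bibitem{RS86} S.N.M. Ruijsenaars and H. Schneider, {\it A new class of integrable systems and its relation to solitons}, Ann. Phys. {\bf 170} (1986) 370--405.

\bibitem{KZ95} I. Krichever and A. Zabrodin, {\it Spin generalization of the Ruijsenaars-Schneider model, non-abelian 2D Toda chain and representations of Sklyanin algebra}, Russ. Math. Surv. {\bf 50} (1995) 1101--1150.

\bibitem{RZ20} D. Rudneva and A. Zabrodin, {\it Elliptic solutions of the semi-discrete BKP equation}, arXiv:2003.01389; Theor. Math. Phys. {\bf 204} (2020) 1209--1215.

\bibitem{Z23} A. Zabrodin, {\it Time discretization of the deformed Ruijsenaars-Schneider system}, arXiv:2301.05020.

\bibitem{KZ23} I. Krichever and A. Zabrodin, {\it Monodromy free linear equations and many-body systems}, Lett. Math. Phys. {\bf 113} (2023) 75.

\bibitem{KZ22} I. Krichever and A. Zabrodin, {\it Toda lattice with constraint of type B}, arXiv:2210.12534.

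\bibitem{Z22} A. Zabrodin, {\it On integrability of the deformed Ruijsenaars-Schneider system}, Russ. Math. Surv. {\bf 78} (2023) 349--386, arXiv:2212.13290.

\bibitem{PZ23} V. Prokofev and A. Zabrodin, {\it Elliptic solutions of the Toda lattice with constraint of type B and deformed Ruijsenaars-Schneider system}, arXiv:2302.12085.

\bibitem{DJKM82} E. Date, M. Jimbo, M. Kashiwara and T. Miwa, {\it Quasi-periodic solutions of the orthogonal KP equation}, Publ. RIMS {\bf 18} (1982) 1111--1119.

\bibitem{CA02} P. Chebotarev and R. Agaev, {\it Forest matrices around the Laplacian matrix}, Linear Algebra Appl. {\bf 356} (2002) 253--274.

\bibitem{Fr} G. Frobenius, {\it \"Uber die elliptischen Functionen zweiter Art}, J. Reine Angew. Math. {\bf 93} (1882) 53--68.

\bibitem{NS97} J.J.C. Nimmo and W.K. Schief, {\it Superposition principles associated with the Moutard transformation: an integrable discretization of a (2+1)-dimensional sine-Gordon system}, Proc. R. Soc. Lond. A {\bf 453} (1997) 255--279.

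\bibitem{Mac} I.G. Macdonald, {\it Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{WY22} Z. Wang and C. Yang, {\it BKP hierarchy, affine coordinates, and a formula for connected bosonic $N$-point functions}, arXiv:2201.08178.

\bibitem{N90} J.J.C. Nimmo, {\it Hall-Littlewood symmetric functions and the BKP equation}, J. Phys. A {\bf 23} (1990) 751--760.

\bibitem{TH96} S. Tsujimoto and R. Hirota, {\it Pfaffian representation of solutions to the discrete BKP hierarchy in bilinear form}, J. Phys. Soc. Japan {\bf 65} (1996) 2797--2806.

\bibitem{Mum} D. Mumford, {\it Prym varieties I}, in: Contributions to Analysis, Academic Press, 1974, 325--350.

\bibitem{Gr85} P.A. Griffiths, {\it Linearizing flows and a cohomological interpretation of Lax equations}, Amer. J. Math. {\bf 107} (1985) 1445--1484.

\bibitem{Fay} J.D. Fay, {\it Theta functions on Riemann surfaces}, Lecture Notes in Math. {\bf 352}, Springer, 1973.

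\bibitem{OP81} M.A. Olshanetsky and A.M. Perelomov, {\it Classical integrable finite-dimensional systems related to Lie algebras}, Phys. Rep. {\bf 71} (1981) 313--400.

\end{thebibliography}
\end{document}
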